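\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\keywords{Invariant random subgroups, just infinite groups, $C^*$-algebras}
\subjclass{20F19, 37A15, 46L05, 16S34}

\title[Virtually nilpotent random subgroups]{On virtually nilpotent random subgroups and just infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that in an arbitrary countable group the normal closure of a virtually nilpotent invariant random subgroup is locally virtually nilpotent, and that of a virtually soluble one is elementary amenable. This is applied to just infinite groups, to finite permutation groups, and to ideals in $C^*$-algebras of amenable groups.
\end{abstract}
\maketitle

\section{Introduction}

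An infinite-dimensional algebra is called just infinite when all its nonzero ideals have finite codimension; for $C^*$-algebras only closed ideals are considered \cite{gmr}. Groups $G$ with just infinite $C^*(G)$ were found by Belyaev, Grigorchuk and Shumyatsky \cite{bgs}, and locally soluble ones by Grigorchuk and Shumyatsky \cite{gs}. These groups are locally finite, and so every nonzero ideal of $C^*(G)$ meets $\mathbb C[G]$. For other amenable groups this can fail, and it is not well understood when it does (see \cite{ak}, and \cite{at} for the analogous question about $\ell^1(G)$).

The main source of ideals in group algebras is non-free actions, as the work of Hartley and Zalesskii \cite{hz} and of Kennedy \cite{ke} shows. When the stabilizers are abelian, one can twist the action by their characters and obtain ideals of $C^*(G)$ that miss $\mathbb C[G]$. This happens already for $G=\mathbb Z$. One is thus led to ask which groups have non-free probability measure preserving actions with abelian, nilpotent or soluble stabilizers.

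The stabilizer of a random point in such an action is an invariant random subgroup (IRS) in the sense of Ab\'ert, Glasner and Vir\'ag \cite{agv}, that is, a random subgroup whose distribution is invariant under conjugation. The earlier result closest to ours is the theorem of Bader, Duchesne and L\'ecureux \cite{bdl} that an amenable IRS lies in the amenable radical. Linear groups are treated in \cite{gg}, and compact IRS of locally compact groups in \cite{cggl}. The theorem of \cite{bdl} gives no information when $G$ is itself amenable, which is the case relevant to the problem above.

Our main result, Theorem \ref{main}, is its counterpart for virtual nilpotency: \emph{in any countable group, a virtually nilpotent IRS is contained in a locally virtually nilpotent normal subgroup.} Equivalently, suppose that a group preserves a probability measure and has virtually nilpotent stabilizers. Then any finitely many elements, each fixing a set of positive measure, generate a virtually nilpotent group. The fixed sets of these elements may well be disjoint.

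It follows that a virtually soluble IRS lies in an elementary amenable normal subgroup (Theorem \ref{soluble}). A finitely generated just infinite group with a nontrivial IRS of this kind is virtually abelian (Theorem \ref{ji}). Theorem \ref{finite} is a uniform version of the main result, which applies to finite permutation groups and does not use the classification of finite simple groups. In Theorem \ref{ideals} we return to ideals. A special case is as follows: if a torsion-free amenable group has no nontrivial locally virtually nilpotent normal subgroup, then a direct sum of monomial representations that is faithful on $\mathbb C[G]$ is faithful on $C^*(G)$.

We have not been able to extend this last statement to arbitrary representations. In particular, we do not decide whether $C^*(G)$ is just infinite whenever $\mathbb C[G]$ is just infinite and $G$ is amenable and not virtually cyclic. Nor do we know whether the normal closure of a soluble IRS is locally virtually soluble.

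The proof of the main theorem is a density increment argument in the spirit of Roth's, combined with the splitting of a unitary representation into almost periodic and weakly mixing parts.

\section{Results}

All groups in this paper are countable. We write $x^g=g^{-1}xg$, and $Z(G)$ is the center of $G$. The set $\Sub(G)$ of subgroups of $G$ is a closed subset of $\{0,1\}^G$, on which $g\in G$ acts by $H\mapsto gHg^{-1}$. We use the term IRS both for a $G$-invariant Borel probability measure $\mu$ on $\Sub(G)$ and for a random subgroup $H$ with distribution $\mu$. An IRS is said to have a property if $H$ has it almost surely. For $x\in G$ put
$$U_x=\{H\in\Sub(G)\mid x\in H\}.$$
Then $gU_x=U_{gxg^{-1}}$, and $x$ fixes every point of $U_x$.

The intersection of an IRS with a subgroup $\Delta$ is an IRS of $\Delta$, and its image in a quotient is an IRS of that quotient. Its center, its derived subgroups, its Fitting subgroup and its soluble radical are again IRS, since these operations are Borel and commute with conjugation.

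We abbreviate ``locally virtually nilpotent'' to LVN. Subgroups, quotients and finite extensions of LVN groups are LVN. Recall that a finitely generated virtually nilpotent group is finitely presented and residually finite, and that all its subgroups are finitely generated. We also use Dicman's lemma: finitely many elements of finite order, each with finitely many conjugates, lie in a finite normal subgroup.

The first part of the following lemma is the classical argument of Hirsch, Plotkin and Baer (compare \cite[12.1.2]{ro}).

\begin{lemma}\label{rad} Let $G$ be a group.
\begin{enumerate}
\item $G$ has a largest normal LVN subgroup $R(G)$.
\item If $\Delta\leq G$ is normal or has finite index, then $R(\Delta)\leq R(G)$.
\item If $G$ is the union of a directed family of subgroups $\Delta$ with $x\in R(\Delta)$, then $x\in R(G)$.
\item Every finite IRS of $G/R(G)$ is trivial.
\end{enumerate}
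\end{lemma}
\begin{proof} (1) It suffices to show that the product of normal LVN subgroups $A$ and $B$ is LVN. Let $X\leq A$ and $Y\leq B$ be finitely generated, and let $C\leq A\cap B$ be generated by the commutators of generators of $X$ with generators of $Y$. The group $\langle C,X\rangle\leq A$ is virtually nilpotent, so its subgroup $C^X\leq A\cap B$ is finitely generated. In the same way $(C^X)^Y=[X,Y]$ is finitely generated. Hence $X[X,Y]\leq A$ and $Y[X,Y]\leq B$ are virtually nilpotent. They are normal in their product $\langle X,Y\rangle$, and the product of their Fitting subgroups is nilpotent of finite index in it.

(2) The normal case is clear, since $R(\Delta)$ is characteristic in $\Delta$. Let $\Delta$ have finite index and core $K$, and let $x\in R(\Delta)$. We have $R(\Delta)\cap K\leq R(K)$. So, modulo $R(K)$, the element $x$ has finite order and centralizes $K$. By Dicman's lemma $x$ lies in a normal subgroup of $G$ that is a finite extension of $R(K)$.

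(3) Any finitely many conjugates of $x$ lie in $R(\Delta)$ for some member $\Delta$ of the family. Thus the normal closure of $x$ is LVN.

(4) There are only countably many finite subgroups, and a subgroup that occurs with positive probability has finitely many conjugates. By Dicman's lemma it lies in a finite normal subgroup of $G/R(G)$. The preimage of the latter in $G$ is LVN, and so equals $R(G)$.
\end{proof}

\begin{lemma}\label{two} Let $G=\langle x\rangle K$, where $K$ is a normal LVN subgroup. If $\langle x,x^k\rangle$ is virtually nilpotent for every $k\in K$, then $G$ is LVN.
\end{lemma}
\begin{proof} Let $k_1,\dots,k_r\in K$. The subgroup $D_i=\langle x,x^{k_i}\rangle\cap K$ is finitely generated, is normalized by $x$, and contains $c_i=k_i^{-1}k_i^x=(x^{k_i})^{-1}x$. Put
$$L=\langle k_1,\dots,k_r,D_1,\dots,D_r\rangle\leq K.$$
This is a finitely generated virtually nilpotent group normalized by $x$.

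Subgroups of finitely generated virtually nilpotent groups are at most polynomially distorted (see \cite{os}). Hence for each $d\in D_i$ the word length of $d^{x^n}$ in $D_i$, and therefore in $L$, is bounded by a polynomial in $|n|$. The same holds for $k_i^{x^n}$, because
$$k_i^{x^n}=k_ic_ic_i^x\cdots c_i^{x^{n-1}}$$
for $n>0$, with a similar formula for $n<0$. Thus an element of length $n$ in $\langle x\rangle L$ has the form $x^jl$, where $|j|\leq n$ and the length of $l$ in $L$ is polynomially bounded in $n$. Since $L$ has polynomial growth, so has $\langle x\rangle L$. By Gromov's theorem \cite{gr}, $\langle x\rangle L$ is virtually nilpotent. Every finitely generated subgroup of $G$ is contained in a subgroup of this form.
\end{proof}

If $\mu$ is an abelian IRS and $x,y$ do not commute, then $\mu(U_x\cap U_y)=0$. Hence an element $x$ with $\mu(U_x)>0$ cannot have infinitely many pairwise non-commuting conjugates. This recalls the condition in B.~H.~Neumann's theorem \cite{ne}, and in a residually finite group it is easy to exploit.

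\begin{lemma}\label{rf} Let $\mu$ be an abelian IRS of a residually finite group $G$, and let $\mu(U_x)>0$. Then $\langle x^K\rangle$ is abelian for some normal subgroup $K$ of finite index in $G$.
\end{lemma}
\begin{proof} Assume the contrary. Suppose that $x_1,\dots,x_n$ are conjugates of $x$ such that no two of $x,x_1,\dots,x_n$ commute. Choose a normal subgroup $K$ of finite index containing none of the commutators $[x,x_i]$. Since $\langle x^K\rangle$ is nonabelian, some $x_{n+1}=x^k$ with $k\in K$ does not commute with $x$. As $x_{n+1}K=xK$, it commutes with none of $x_1,\dots,x_n$. By induction we obtain infinitely many pairwise non-commuting conjugates of $x$, a contradiction.
\end{proof}

We will need the following standard form of the Jacobs--de Leeuw--Glicksberg theorem (see \cite{dlg} and \cite[Chapter 2]{kl}).

\begin{lemma}\label{jdlg} Let a group $\Delta$ act on a standard probability space $(\Omega,\mu)$, preserving $\mu$. Let $P_\Delta$ be the orthogonal projection of $L^2(\mu)$ onto the closed span of the finite-dimensional $\Delta$-invariant subspaces.
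\begin{enumerate}
\item $P_\Delta$ is the conditional expectation with respect to the $\sigma$-algebra generated by these subspaces.
\item $P_\Delta$ lies in the closure, in the weak operator topology, of the set of operators defined by the elements of $\Delta$.
\end{enumerate}
\end{lemma}

Part (2) will be used as follows. If $V,V_1,\dots,V_r\subseteq\Omega$ are measurable and $\langle P_\Delta1_V,1_{V_i}\rangle>0$ for all $i$, then there is a single element $g\in\Delta$ such that $\mu(gV\cap V_i)>0$ for all $i$.

The next lemma shows that a bound for the density of $U_x$ on invariant sets controls the whole almost periodic part of $1_{U_x}$. The stratification in its proof is borrowed from Furstenberg \cite{fu}.

\begin{lemma}\label{compact} Let $\mu$ be an IRS of $G$, let $\Delta\leq G$, and let $x\in\Delta\setminus R(\Delta)$. Suppose that $\alpha\geq0$ has the following property: whenever $\Lambda\leq\Delta$ satisfies $x\in\Lambda\setminus R(\Lambda)$ and $E\subseteq\Sub(G)$ is a $\Lambda$-invariant Borel set,
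$$\mu(U_x\cap E)\leq\alpha\mu(E). \eqno{(*)}$$
Then $P_\Delta1_{U_x}\leq\alpha$ almost everywhere.
\end{lemma}
\begin{proof} Let $W$ be a finite-dimensional $\Delta$-invariant subspace of $L^2(\mu)$. Evaluation of functions defines a $\Delta$-equivariant Borel map $\varphi$ from a $\Delta$-invariant conull subset of $\Sub(G)$ to the dual space $W^*$. By Lemma \ref{jdlg}(1) and martingale convergence, it is enough to prove $(*)$ for $E=\varphi^{-1}(B)$, where $B\subseteq W^*$ is a Borel set.

The measure $\nu=\varphi_*\mu$ is $\Delta$-invariant. Put $T_{-1}=\emptyset$. For $k=0,1,\dots,\dim W$, let $\mathcal L_k$ consist of the $k$-dimensional subspaces $L\leq W^*$ for which $L^\circ=L\setminus T_{k-1}$ has positive measure, and let $T_k$ be the union of $T_{k-1}$ and all members of $\mathcal L_k$. We check by induction that $\mathcal L_k$ is countable and that every subspace of dimension at most $k$ is contained in $T_k$ up to a null set. Two distinct members of $\mathcal L_k$ meet in a subspace of smaller dimension, so the sets $L^\circ$ are pairwise disjoint up to null sets. This gives the first assertion, and the second follows from the definition of $\mathcal L_k$.

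Thus the sets $L^\circ$, taken over all $k$, form a countable partition of $W^*$ modulo null sets, and a proper subspace of $L$ meets $L^\circ$ in a null set. The group $\Delta$ permutes each $\mathcal L_k$ and preserves the numbers $\nu(L^\circ)$, so its orbits on $\mathcal L_k$ are finite.

We may now assume that $B\subseteq L^\circ$ for some $L$, and that $U_x\cap\varphi^{-1}(B)$ has positive measure. Since $x$ fixes every point of $U_x$, it fixes pointwise a subset of $L^\circ$ of positive measure. Such a subset spans $L$. Hence $x$ belongs to the pointwise stabilizer $\Lambda$ of $L$ in $\Delta$. The subgroup $\Lambda$ is normal in the setwise stabilizer of $L$, which has finite index in $\Delta$. By Lemma \ref{rad}(2), $x\notin R(\Lambda)$. The set $\varphi^{-1}(B)$ is $\Lambda$-invariant, and so it satisfies $(*)$.
\end{proof}

We can now deal with the abelian case.

\begin{lemma}\label{abelian} If $\mu$ is an abelian IRS of $G$ and $\mu(U_x)>0$, then $x\in R(G)$.
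\end{lemma}
\begin{proof} Let $\alpha$ be the supremum of $\mu(U_x)$ over all triples $(G,\mu,x)$ in which $\mu$ is an abelian IRS of a countable group $G$ and $x\in G\setminus R(G)$. Suppose that $\alpha>0$, and choose such a triple with
$$m=\mu(U_x)>\frac{\alpha}{1+\alpha}.$$
By parts (2) and (3) of Lemma \ref{rad}, applied to the normal closure of $x$, there is a finite set $Y$ of conjugates of $x$ such that $x\in Y$ and $x\notin R(\Delta)$, where $\Delta=\langle Y\rangle$.

Let $\Lambda$ and $E$ be as in Lemma \ref{compact}, with $\mu(E)>0$. The distribution of $H\cap\Lambda$ conditioned on $H\in E$ is an abelian IRS of $\Lambda$. So $(*)$ holds by the definition of $\alpha$, and the function $f=P_\Delta1_{U_x}$ is at most $\alpha$. Its integral is $m$. For every $y\in Y$ we have $\mu(U_y)=m$, whence
$$\int_{U_y}f\,d\mu\geq m-\alpha(1-m)>0.$$
Lemma \ref{jdlg} provides $g\in\Delta$ such that $\mu(gU_x\cap U_y)>0$ for all $y\in Y$. Therefore $gxg^{-1}$ commutes with every element of $Y$. It follows that $x\in Z(\Delta)\leq R(\Delta)$, a contradiction.
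\end{proof}

For a nilpotent IRS we run a second density increment. Lemma \ref{two} allows us to work with just two conjugates.

\begin{lemma}\label{cyclic} Let $\mu$ be a nilpotent IRS of a group $G=\langle x\rangle R(G)$. If $\mu(U_x)>0$, then $G$ is LVN.
\end{lemma}
\begin{proof} Let $\alpha$ be the supremum of $\mu(U_x)$ over all triples $(G,\mu,x)$ in which $\mu$ is a nilpotent IRS, $G=\langle x\rangle R(G)$ and $x\notin R(G)$. Suppose that $\alpha>0$, and choose such a triple with $m=\mu(U_x)>\alpha/2$. By Lemma \ref{two} there is a conjugate $y=x^k$, with $k\in R(G)$, such that $\Delta=\langle x,y\rangle$ is not virtually nilpotent.

Every subgroup $\Lambda$ containing $x$ satisfies
$$\Lambda=\langle x\rangle(\Lambda\cap R(G))=\langle x\rangle R(\Lambda),$$
and likewise for $y$. In particular, neither $x$ nor $y$ lies in $R(\Delta)$. Conditioning as in the preceding proof, we see that Lemma \ref{compact} applies to both elements. Thus $f_x=P_\Delta1_{U_x}$ and $f_y=P_\Delta1_{U_y}$ take values in $[0,\alpha]$ and have integral $m$. Each is therefore positive on a set of measure greater than $1/2$, and the set $S$ on which both are positive has positive measure. By Lemma \ref{jdlg}(1),
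$$\mu(U_x\cap S)=\int_Sf_x\,d\mu>0.$$

Since finitely generated virtually nilpotent groups are finitely presented, Zorn's lemma gives a quotient $\bar\Delta$ of $\Delta$ that is not virtually nilpotent, while all its proper quotients are. A central extension of a virtually nilpotent group is virtually nilpotent, so $Z(\bar\Delta)=1$. Also $\bar x\neq1$, as $\bar\Delta$ is not cyclic.

Write $\bar H$ for the image of $H\cap\Delta$ in $\bar\Delta$. For almost every $H\in U_x\cap S$ the group $\bar H$ is nilpotent and nontrivial. Hence there is an element $1\neq z\in\bar\Delta$ such that the set
$$V=\{H\in\Sub(G)\mid z\in Z(\bar H)\}$$
meets $S$ in a set of positive measure. Then
$$\langle P_\Delta1_V,1_{U_x}\rangle=\int_Vf_x\,d\mu>0,\qquad \langle P_\Delta1_V,1_{U_y}\rangle=\int_Vf_y\,d\mu>0.$$
By Lemma \ref{jdlg} there is $g\in\Delta$ such that $gV$ meets both $U_x$ and $U_y$. Consequently $\bar gz\bar g^{-1}$ commutes with both $\bar x$ and $\bar y$. This contradicts $Z(\bar\Delta)=1$.
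\end{proof}

\begin{theorem}\label{main} Every virtually nilpotent IRS of a countable group $G$ is contained in $R(G)$. In other words, its normal closure is locally virtually nilpotent.
\end{theorem}
\begin{proof} Put $M=R(G)$, and use bars for images in $G/M$. Assume first that the IRS $H$ is nilpotent, and suppose that $\bar H\neq1$ with positive probability. Then there is $x\in G\setminus M$ such that, with positive probability, $x\in H$ and $\bar x\in Z(\bar H)$. Lemma \ref{cyclic}, applied to $H\cap\langle x\rangle M$, shows that $\langle x\rangle M$ is LVN. Lemma \ref{abelian}, applied to $Z(\bar H)$, shows that $x$ lies in the normal subgroup $N$ defined by $N/M=R(G/M)$.

Let $\Delta\leq N$ be generated by $M$, $x$ and finitely many further elements. Then $\Delta/M$ is finitely generated and virtually nilpotent, hence residually finite. Apply Lemma \ref{rf} to the IRS $Z(\bar H)\cap(\Delta/M)$. We obtain a normal subgroup $K\geq M$ of finite index in $\Delta$ such that $A=\langle x^K\rangle M$ is abelian modulo $M$. In the chain
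$$\langle x\rangle M\ \trianglelefteq\ A\ \trianglelefteq\ \langle x\rangle K\ \leq\ \Delta$$
the last inclusion has finite index. By Lemma \ref{rad}(2), $x\in R(\Delta)$. The subgroups $\Delta$ form a directed family with union $N$, so $x\in R(N)\leq M$. This contradiction proves the theorem for nilpotent $H$.

If $H$ is virtually nilpotent, its Fitting subgroup is nilpotent and has finite index in $H$. By the above it is contained in $M$. Thus $\bar H$ is finite, and Lemma \ref{rad}(4) shows that it is trivial.
\end{proof}

Neither ``locally'' nor ``virtually'' can be removed from the conclusion, even when $H$ is abelian. Indeed, let $G$ be the restricted direct product of arbitrary finite groups $F_1,F_2,\dots$, and let $H$ be generated by independent uniformly distributed elements $h_i\in F_i$. This is an abelian IRS whose normal closure is $G$.

Define $R_0(G)=1$ and $R_{i+1}(G)/R_i(G)=R(G/R_i(G))$. The union of the subgroups $R_i(G)$ is normal and elementary amenable.

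\begin{theorem}\label{soluble} Let $H$ be a virtually soluble IRS of $G$. Almost surely $H\leq R_{\max(d,1)}(G)$, where $d$ is the derived length of the soluble radical of $H$. In particular, the normal closure of $H$ is elementary amenable, and $H$ is trivial if $R(G)=1$.
\end{theorem}
\begin{proof} The soluble radical $S$ of $H$ is soluble and has finite index in $H$. The number $d$ is invariant under conjugation, so after conditioning we may assume that it is constant. Suppose that $i<d$ and $S^{(d-i)}\leq R_i(G)$. Then the image of $S^{(d-i-1)}$ in $G/R_i(G)$ is an abelian IRS, and so $S^{(d-i-1)}\leq R_{i+1}(G)$. By induction $S\leq R_d(G)$. The image of $H$ modulo $R_{\max(d,1)}(G)$ is therefore finite, and it is trivial by Lemma \ref{rad}(4).
\end{proof}

Recall that an infinite group is just infinite if its nontrivial normal subgroups have finite index. The residually finite case of the next theorem, which includes the groups of \cite{bgs} and \cite{gs}, needs only Lemma \ref{rf}.

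\begin{theorem}\label{ji} Let $G$ be a just infinite group that is not virtually abelian. If $G$ is finitely generated or residually finite, then every virtually soluble IRS of $G$ is trivial.
\end{theorem}
\begin{proof} The group $G$ has no nontrivial finite or abelian normal subgroups, and hence no nontrivial virtually nilpotent ones. If $G$ is finitely generated, then so is each of its normal subgroups. Thus $R(G)=1$, and Theorem \ref{soluble} applies.

Let $G$ be residually finite. A nontrivial virtually soluble IRS yields a nontrivial IRS that is finite or abelian. A finite one would give a nontrivial finite normal subgroup, as in Lemma \ref{rad}(4). An abelian one gives, by Lemma \ref{rf}, an abelian subgroup $A\neq1$ normalized by a normal subgroup $K$ of finite index. The finitely many conjugates of $A\cap K$ are normal in $K$, so they generate a nilpotent normal subgroup of $G$. Hence $A\cap K=1$. Then $A$ is finite and centralizes $K$, and Dicman's lemma gives a contradiction.
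\end{proof}

Since Theorem \ref{main} holds for all groups, it implies a uniform statement.

\begin{theorem}\label{finite} For all positive integers $c,k$ and every $\varepsilon>0$ there is a number $n=n(c,k,\varepsilon)$ with the following property. Let a group act on a standard probability space, preserving the measure, with stabilizers nilpotent of class at most $c$. If each of the elements $g_1,\dots,g_k$ fixes pointwise a set of measure at least $\varepsilon$, then $\langle g_1,\dots,g_k\rangle$ has a nilpotent subgroup of index at most $n$ and class at most $n$.
\end{theorem}
\begin{proof} Suppose that for every $n$ there is a counterexample. Write the group generated by its $k$ elements as $F/N_n$, where $F$ is free on $a_1,\dots,a_k$. Let $\mu_n$ be the distribution of the stabilizer in $F$ of a random point. Passing to a subsequence, we may assume that $N_n\to N$ in $\Sub(F)$ and $\mu_n\to\mu$ weakly. Then $N$ is normal and $\mu$ is an IRS of $F$.

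The sets $U_w$ are both open and closed. Hence $\mu(U_{a_i})\geq\varepsilon$ for all $i$, and $\mu(U_w)=1$ for $w\in N$. Moreover, $\mu(U_{w_0}\cap\dots\cap U_{w_c})=0$ whenever $[w_0,\dots,w_c]\notin N$. Thus $\mu$ defines a nilpotent IRS of $F/N$ that contains each generator with positive probability. By Theorem \ref{main}, $F/N$ is virtually nilpotent. It is therefore finitely presented, and so $F/N_n$ is a quotient of $F/N$ for all large $n$. This contradicts the choice of $N_n$.
\end{proof}

For example, let $G$ be a finite permutation group with point stabilizers nilpotent of class at most $c$, and let $g\in G$ fix at least a proportion $\varepsilon$ of the points. With $n=n(c,2,\varepsilon)$, any two conjugates of $g^{n!}$ generate a nilpotent group. By Baer's theorem, $g^{n!}$ lies in the Fitting subgroup of $G$.

We now turn to ideals. A family of subgroups of $G$ is called confined if there is a finite subset of $G\setminus\{1\}$ that meets every conjugate of every member of the family.

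\begin{theorem}\label{ideals} Let $G$ be an amenable group with $R(G)=1$ and with no nontrivial locally finite IRS. Fix $n$. For $i\in I$ let $\sigma_i$ be a nonzero unitary representation of a subgroup $H_i\leq G$ such that $\sigma_i(H_i)$ has a soluble subgroup of index at most $n$ and derived length at most $n$. Put $\pi=\bigoplus_{i\in I}\Ind_{H_i}^G\sigma_i$. The following are equivalent.
\begin{itemize}
\item[(a)] $\pi$ is faithful on $\mathbb C[G]$.
\item[(b)] The family $(H_i)_{i\in I}$ is not confined.
\item[(c)] $\pi$ is faithful on $C^*(G)$.
\end{itemize}
\end{theorem}

The hypothesis on the $\sigma_i$ holds if they are one-dimensional. By Lemma \ref{rad}(4), the hypothesis on locally finite IRS follows from $R(G)=1$ whenever all locally finite subgroups of $G$ are finite. In particular, the theorem applies to every finitely generated, virtually torsion-free, amenable just infinite group that is not virtually abelian. The assumption $R(G)=1$ cannot be omitted: for $G=\mathbb Z$, the direct sum of the characters lying in a proper closed arc satisfies (a) but not (c).

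\begin{proof}[Proof of Theorem \ref{ideals}] Clearly (c) implies (a). The space of $\pi$ is the orthogonal sum of the translates $gV_i$, where $V_i$ is the space of $\sigma_i$ and $g$ runs through a transversal of $H_i$. Assume (b), and let $P\subseteq G\setminus\{1\}$ be finite. Some conjugate $gH_ig^{-1}$ misses $P$, and a unit vector $v\in gV_i$ satisfies $\langle\pi(p)v,v\rangle=0$ for all $p\in P$. Thus $\pi$ weakly contains the regular representation. Since $G$ is amenable, (c) follows.

Now assume (a). Put $K_i=\ker\sigma_i$, and let $S_i$ be the preimage in $H_i$ of the given soluble subgroup. Let $\mathcal Y$ be the closure in $\Sub(G)^3$ of the set of conjugates of the triples $(H_i,S_i,K_i)$. Every $(H,S,K)\in\mathcal Y$ satisfies
$$K\leq S\leq H,\qquad K\trianglelefteq H,\qquad |H:S|\leq n,\qquad S^{(n)}\leq K,$$
because these conditions are closed.

We claim that $K$ is locally finite for some triple in $\mathcal Y$. Otherwise, by compactness, there are infinite finitely generated subgroups $L_1,\dots,L_r$ such that every conjugate of every $K_i$ contains one of them. We count dimensions, as in Tamari's proof of the Ore condition for amenable groups. Choose $T_j\subseteq L_j$ with $|T_j|=2r$, and a finite set $F\subseteq G$ with $|FT_j|<2|F|$ for all $j$. A coset $gL_j$ that meets $F$ contains at least $2r$ elements of $FT_j$. Hence fewer than $|F|/r$ left cosets of $L_j$ meet $F$. It follows that there is a nonzero element $a\in\mathbb C[G]$, supported in $F$, whose coefficients sum to zero on every left coset of every $L_j$. Such an element annihilates every vector fixed by one of the $L_j$. So it annihilates each subspace $gV_i$, contrary to (a). The claim is proved.

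Choose a triple in $\mathcal Y$ with locally finite third entry. The locally finite subgroups form a closed subset of $\Sub(G)$, so all triples in its orbit closure have this property. By amenability the orbit closure carries an invariant probability measure. For a random triple $(H,S,K)$ with this distribution, $K$ is a locally finite IRS, and so $K=1$. Then $H$ is a virtually soluble IRS, and Theorem \ref{soluble} gives $H=1$. Thus the trivial subgroup is a limit of conjugates of the subgroups $H_i$, which is (b).
\end{proof}

\end{document}
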